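\documentclass[11pt,reqno]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathscr B}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\Rt}{\operatorname{Re}}
\newcommand{\ext}{\operatorname{ext}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Uniqueness in inverse scattering with phaseless far-field data from four superpositions of plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

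\begin{document}
\maketitle

\begin{abstract}
We study inverse acoustic scattering in $\R^3$ from the modulus of the far-field pattern at one frequency. Xu, Zhang and Zhang proved uniqueness from a continuum of superpositions of two plane waves, for non-absorbing scatterers of known type. We prove that four superpositions suffice. For every obstacle, every direction $d_0$ and almost every choice of directions $d_1,\dots,d_4$, the phaseless far-field patterns of the five plane waves and of the four superpositions with directions $(d_0,d_j)$ determine the location, shape and boundary condition of the obstacle among all sound-soft and impedance obstacles. Absorption is allowed, and no size bound or reference scatterer is used. Three superpositions never suffice, and neither do four incident directions. Among sound-soft obstacles, three phaseless patterns determine the shape and six determine the obstacle. A medium with a contrast of one sign is determined by the intensities of the single plane waves and of four superpositions. The proofs combine phase retrieval on the complexified sphere with a simultaneous analytic continuation of the scattered fields of all incident directions.
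\end{abstract}

\section{Introduction}\label{sec1}

Radar, sonar and optical instruments often record only the intensity of a scattered wave. This paper asks how many such recordings, taken in the far field at one frequency, are needed to identify a scatterer.

We first fix the models. An \emph{obstacle} is a pair $(D,\B)$. Here $D\subset\R^3$ is a nonempty bounded open set with $C^2$ boundary and connected exterior $\ext D:=\R^3\setminus\ov D$. It may have several components. The boundary operator is
\[
\B u=u\quad\text{(sound-soft)}\qquad\text{or}\qquad \B u=\pa_\nu u+\eta u\quad\text{(impedance)},
\]
where $\nu$ is the outward unit normal, $\eta\in C(\pa D)$ and $\I\eta\ge0$. Let $k>0$ and write $e_d(x):=e^{ikx\cdot d}$. For $d\in\Sp^2$ the total field $u=e_d+u^s$ solves
\[
\Delta u+k^2u=0\ \text{ in }\ext D,\qquad \B u=0\ \text{ on }\pa D,\qquad
\lim_{r=|x|\to\infty}r(\pa_ru^s-iku^s)=0.
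\]
A \emph{medium} is a positive function $n\in L^\infty(\R^3)$ whose contrast $m=n-1$ has compact support. In this case $\Delta u+k^2nu=0$ in $\R^3$, with the same radiation condition. Both problems are well posed \cite{CK83,CK,Kirsch}, and
\[
u^s(x,d)=\frac{e^{ik|x|}}{|x|}\Big\{u^\infty(\hat x,d)+O(|x|^{-1})\Big\},\qquad \hat x=\frac{x}{|x|},\quad |x|\to\infty.
\]
The modulus of the far-field pattern $u^\infty$ is called the phaseless far-field pattern.

Translating the scatterer by $\ell\in\R^3$ replaces $u^\infty$ by
\begin{equation}\label{shift}
u^\infty_\ell(\hat x,d)=e^{ik\ell\cdot(d-\hat x)}u^\infty(\hat x,d).
\end{equation}
So single plane waves cannot locate a scatterer from phaseless data, as Kress and Rundell observed \cite{KR}. Zhang and Zhang \cite{ZZ} proposed the incident fields $e_d+e_{d'}$, whose far-field patterns are
\[
u^\infty(\hat x;d,d')=u^\infty(\hat x,d)+u^\infty(\hat x,d').
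\]
They studied which translations remain invisible, and they recovered obstacles numerically from a few superpositions at several frequencies.

The first uniqueness theorems for these data are due to Xu, Zhang and Zhang \cite{XZZ}. They showed that $|u^\infty(\cdot\,;d,d')|$, known for all $d,d'\in\Sp^2$, determines a scatterer within each of three classes: sound-soft obstacles, impedance obstacles with real $\eta$, and media whose contrast has a given sign and is bounded away from zero on its support. For obstacles they needed only $|u^\infty(\cdot,d)|$ and $|u^\infty(\cdot\,;d_0,d)|$, with $d_0$ fixed and $d$ ranging over $\Sp^2$. In \cite{XZZ2} they removed the restrictions on the scatterer by placing a known ball next to it. Reference scatterers are also used in \cite{ZG,JLZ}.

The theorems of \cite{XZZ,XZZ2,ZG} need a continuum of incident fields. Finitely many are a delicate matter even when the phase is measured. The classical result of Colton and Sleeman \cite{CS} concerns sound-soft obstacles of bounded size. Wu and Yang \cite{WY} recently showed that one prescribed plane wave does not determine all sound-soft obstacles. Diao and Lu \cite{DL} obtained uniqueness from finitely many random complex far-field values under a priori assumptions on the shape.

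In this paper we prove that the continuum of directions $d$ in \cite{XZZ} can be replaced by four directions chosen at random, and that four is the least possible number. The obstacle is determined among all obstacles, of any size and with any of the above boundary conditions. We know of no earlier uniqueness theorem for general obstacles from finitely many phaseless far-field patterns. For media we reduce the number of superpositions to four as well.

The proof has two parts. First we recover the far-field patterns of two plane waves from three intensities, up to a translation, a constant factor and complex conjugation. That two signals without common zeros can be recovered from their intensities and their interference is known in one-dimensional phase retrieval \cite{Raz,Beinert}. We apply this idea on the complexified sphere, together with reciprocity as in \cite{XZZ}. Second, we show that a competing obstacle cannot match the remaining information. An argument of Hartogs' type continues the scattered fields of all directions up to the competing boundary. Where they continue across it, a dimension count in the manner of Sontag \cite{Sontag} extends the boundary condition from five directions to all of them. The main difficulty is the rest of that boundary, where the fields may be singular. There we use an energy estimate outside finite unions of competitors, followed by the singular sources of Isakov \cite{Isakov} and of Kirsch and Kress \cite{KK}.

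Section \ref{sec2} states the results. Section \ref{sec3} treats the retrieval of the phase, and Section \ref{sec4} removes the constant factor and the conjugation and identifies the obstacle. The main theorems are proved in Section \ref{sec5}, and Section \ref{sec6} lists what remains open.

\section{The main results}\label{sec2}

Throughout, $k>0$ and $d_0\in\Sp^2$ are arbitrary and fixed. ``Null'' and ``almost every'' refer to surface measure on $\Sp^2$ or to its products.

\begin{theorem}\label{main}
For every obstacle $(D_1,\B_1)$ there is a null set $\mathcal N\subset(\Sp^2)^4$ with the following property. Let $(d_1,\dots,d_4)\notin\mathcal N$, and let $(D_2,\B_2)$ be any obstacle such that, for all $\hat x\in\Sp^2$,
\begin{align}
|u_1^\infty(\hat x,d_j)|&=|u_2^\infty(\hat x,d_j)|,&& j=0,\dots,4,\label{data1}\\
|u_1^\infty(\hat x;d_0,d_j)|&=|u_2^\infty(\hat x;d_0,d_j)|,&& j=1,\dots,4.\label{data2}
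\end{align}
Then $D_1=D_2$ and $\B_1=\B_2$.
\end{theorem}

The set $\mathcal N$ does not depend on the second obstacle, and the two boundary conditions need not be of the same type.

For sound-soft obstacles and for media, one superposition already determines everything except the translations that it cannot see. Put
\[
\Lambda(d):=\{\ell\in\R^3:\ k\ell\cdot(d-d_0)\in2\pi\Z\},
\]
and consider the three identities on $\Sp^2$
\begin{equation}\label{three}
|u_1^\infty(\cdot,d_0)|=|u_2^\infty(\cdot,d_0)|,\quad
|u_1^\infty(\cdot,d)|=|u_2^\infty(\cdot,d)|,\quad
|u_1^\infty(\cdot\,;d_0,d)|=|u_2^\infty(\cdot\,;d_0,d)|.
\end{equation}

\begin{theorem}\label{main2}
{\rm(i)} Let $D_1$ be a sound-soft obstacle. For almost every $d\in\Sp^2$, the sound-soft obstacles $D_2$ satisfying \eqref{three} are exactly the translates $D_1+\ell$, $\ell\in\Lambda(d)$.

{\rm(ii)} Let $n_1\ge1$ be a medium with $u_1^\infty(\cdot,d_0)\not\equiv0$. For almost every $d\in\Sp^2$, the media $n_2\ge1$ satisfying \eqref{three} and $|u_1^\infty|=|u_2^\infty|$ on $\Sp^2\times\Sp^2$ are exactly the translates $n_1(\cdot-\ell)$, $\ell\in\Lambda(d)$. The same holds for media $n_1,n_2\le1$.

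{\rm(iii)} In both cases, for almost every $(d_1,\dots,d_4)$, the above conditions for $d=d_1$ together with \eqref{data2} imply $D_1=D_2$ or $n_1=n_2$, respectively.
\end{theorem}

The numbers of superpositions and of directions in Theorem \ref{main} are both optimal, for every obstacle. This follows from the translation invariance found in \cite{ZZ}.

\begin{proposition}\label{sharp}
Suppose that the incident fields are all single plane waves together with either {\rm(a)} three superpositions of two plane waves, or {\rm(b)} all linear combinations of four given plane waves. Then there is $\ell\ne0$ such that every scatterer has the same phaseless far-field patterns as its translate by $\ell$.
\end{proposition}

\begin{remark}
(i) By analyticity, it is enough to observe the data on a nonempty open subset of $\Sp^2$.

(ii) The set $\mathcal N$ contains all quadruples with $\bigcap_j\Lambda(d_j)\ne\{0\}$, and these are dense. So ``almost every'' cannot be replaced by ``in an open dense set''.
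\end{remark}

\section{Retrieval of the phase}\label{sec3}

Let $Q:=\{\zeta\in\C^3:\zeta\cdot\zeta=1\}$. This is a connected and simply connected complex surface whose real points form $\Sp^2$. A non-null subset of $\Sp^2$ is not pluripolar in $Q$ (see \cite{Klimek}). In particular, a holomorphic function on $Q$ that vanishes on such a set is zero.

By its integral representation, $u^\infty$ extends to a holomorphic function $A$ on $Q\times Q$ of exponential type, that is, $|A(\zeta,\omega)|\le Ce^{C(|\zeta|+|\omega|)}$. Here $A(\cdot,\omega)$ is the far-field pattern for the incident field $e_\omega$. Reciprocity and the optical theorem \cite{CK} read
\begin{equation}\label{optical}
A(\zeta,\omega)=A(-\omega,-\zeta),\qquad
\I A(d,d)\ge\frac{k}{4\pi}\|A(\cdot,d)\|^2_{L^2(\Sp^2)}\quad(d\in\Sp^2).
\end{equation}
We write $A^+:=A$ and $A^-(\zeta,\omega):=\ov{A(\bar\zeta,\bar\omega)}$.

\subsection{Admissible directions}

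For a medium, let $\|\cdot\|_m$ be the norm of $L^2(|m|\,dx)$. By the Lippmann--Schwinger equation, the map from an incident field $v$ to its scattered field $v^s$ is compact in this norm, and the far-field pattern is
\begin{equation}\label{LS}
v^\infty(\zeta)=\frac{k^2}{4\pi}\int e^{-ik\zeta\cdot y}\,m\,(v+v^s)\,dy.
\end{equation}

\begin{lemma}\label{admissible}
Consider an obstacle, or a medium whose contrast $m\not\equiv0$ does not change sign.

{\rm(a)} In the linear span of the Herglotz waves and the $e_\omega$, $\omega\in Q$, the incident fields with zero far-field pattern form a finite-dimensional subspace.

{\rm(b)} For an obstacle, $A(\cdot,d)\not\equiv0$ for every $d\in\Sp^2$.

{\rm(c)} If $A(\cdot,d_0)\not\equiv0$, then almost every $d\in\Sp^2$ is \emph{admissible} in the following sense: $A(-d,d_0)\ne0$, the functions $A(\cdot,d_0)$ and $A(\cdot,d)$ are linearly independent, and their common zeros in $Q$ are isolated.
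\end{lemma}

\begin{proof}
(a) For an obstacle, Rellich's lemma shows that such a field satisfies $\B v=0$ on $\pa D$. It therefore lies in the kernel of a Fredholm boundary value problem in $D$. For a medium, \eqref{LS} vanishes on $Q$, so $\int m(v+v^s)\bar v=0$. Hence $\|v\|_m\le\|v^s\|_m$ on the subspace, and compactness gives the claim.

(b) Otherwise $\B e_d=0$. This is impossible for a sound-soft obstacle. For an impedance obstacle it gives $\eta=-ik$ at a point where $\nu=d$, contrary to $\I\eta\ge0$.

(c) The first condition holds almost everywhere by analyticity. If $A(\cdot,d)=\lambda A(\cdot,d_0)$, then $e_d-\lambda e_{d_0}$ has zero far-field pattern. By (a) this happens for only finitely many $d$. Also by (a) and reciprocity, $A(\zeta,\cdot)\equiv0$ for only finitely many $\zeta\in Q$. So on each of the countably many irreducible components $Z$ of the curve $\{A(\cdot,d_0)=0\}$ we can choose $\zeta_Z$ with $A(\zeta_Z,\cdot)\not\equiv0$. For almost every $d$, all the numbers $A(\zeta_Z,d)$ are nonzero, and then the common zeros are isolated.
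\end{proof}

\subsection{Recovery from three intensities}

\begin{lemma}\label{affine}
Let $f\not\equiv0$ and $g$ be holomorphic functions of exponential type on $Q$, or on $Q\times Q$. Suppose that $g=bf$, where $b$ is holomorphic and $|b|=1$ at the real points. Then $b=e^{ip}$ for an affine function $p$ with real coefficients.
\end{lemma}

\begin{proof}
Since $b(z)\ov{b(\bar z)}=1$, we have $b=e^{ip}$ with $p$ holomorphic and real at the real points. On each complex line of the variety on which $f\not\equiv0$, Hadamard's factorization theorem shows that $p$ is affine. Any line can be moved to such a line by arbitrarily small complex rotations, so $p$ is affine on every line.

Parametrize a dense open subset of $Q$ by
\[
\zeta(s,t)=\frac{(1-st,\ i(1+st),\ s+t)}{s-t},\qquad s\ne t.
\]
If $s$ or $t$ is fixed, this is a line with affine parameter $1/(s-t)$. Thus $(s-t)p$ is affine in $s$ and in $t$. It is therefore a combination of $s-t$, $1-st$, $1+st$ and $s+t$, which means that $p$ is affine in $\zeta$.

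On $Q\times Q$ it follows that $p$ is an affine function plus a term $\zeta\cdot M\omega$. For any $\xi,\xi'$ with $\xi\cdot\xi=\xi'\cdot\xi'=0$ there is a line with direction $(\xi,\xi')$, so $\xi\cdot M\xi'=0$. Such vectors span $\C^3$, and hence $M=0$.
\end{proof}

In the next two lemmas $A_1$ belongs to a scatterer as in Lemma \ref{admissible}(c), and $A_2$ belongs to any obstacle or medium.

\begin{lemma}\label{retrieval}
If $d$ is admissible for $A_1$ and \eqref{three} holds, then there are a sign $\sigma$, a constant $c$ with $|c|=1$ and $\ell\in\Lambda(d)$ such that
\begin{equation}\label{retr}
A_2(\hat x,\theta)=c\,e^{ik\ell\cdot(\theta-\hat x)}A_1^\sigma(\hat x,\theta)
\end{equation}
for all $\hat x\in\Sp^2$ and $\theta\in\{d_0,d\}$.
\end{lemma}

\begin{proof}
By \eqref{three}, the real-analytic functions $A_j(\cdot,d)\ov{A_j(\cdot,d_0)}$, $j=1,2$, have the same modulus and the same real part on $\Sp^2$. Their imaginary parts have the same square, so they agree up to one global sign $\sigma$. Consequently
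\[
b:=\frac{A_2(\cdot,d_0)}{A_1^\sigma(\cdot,d_0)}=\frac{A_2(\cdot,d)}{A_1^\sigma(\cdot,d)}
\]
as meromorphic functions on $Q$. By admissibility, $b$ is holomorphic outside a discrete set, hence everywhere. Lemma \ref{affine} gives $b(\hat x)=ce^{ik\ell\cdot(d_0-\hat x)}$. Finally, reciprocity and $A_1(-d,d_0)\ne0$ give $b(-d)=b(-d_0)$, that is, $\ell\in\Lambda(d)$.
\end{proof}

The following lemma is needed only for media.

\begin{lemma}\label{cross}
For all $d$ outside a null set independent of $A_2$, the identities \eqref{three} and $|A_1|=|A_2|$ on $\Sp^2\times\Sp^2$ imply that \eqref{retr} holds for all $\hat x,\theta\in\Sp^2$.
\end{lemma}

\begin{proof}
Let $Y_1,Y_2,\dots$ be the irreducible components of the zero set of $A_1^+A_1^-$, and put $Y_i(\omega):=\{\zeta:(\zeta,\omega)\in Y_i\}$. Call $Y_i$ vertical if it has the form $Q\times Z$.

Suppose that $Y_i(d)$ is empty for all $d$ in a non-null set $E$. We claim that $Y_i$ is vertical. Take a line $\zeta_0+\C\xi\subset Q$. The set $O=\{\omega:\zeta_0\notin Y_i(\omega)\}$ contains $E$ and is the complement of an analytic set, so it is connected. For $\omega\in O$ let $r(\omega)\in(0,\infty]$ be the infimum of $|\tau|$ over $\zeta_0+\tau\xi\in Y_i(\omega)$. The complement of a hypersurface is pseudoconvex, so $-\log r$ is plurisubharmonic or identically $-\infty$ \cite[Section 2.6]{Hor}. It equals $-\infty$ on $E$, hence on $O$. Thus, for every $\omega$, a line that has one point outside $Y_i(\omega)$ does not meet $Y_i(\omega)$. Any two points of $Q$ are joined by a chain of lines, so each slice is empty or equal to $Q$. This proves the claim.

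For $i\ne j$ the set $Y_i\cap Y_j$ has dimension at most two. Its slice over $\omega$ is therefore countable unless $\omega$ lies in a countable union of points and local complex curves, and such a union meets $\Sp^2$ in a null set. A nonempty slice of $Y_i$ has positive dimension. So for almost every $d$, each non-vertical $Y_i$ contains a point $(\zeta,d)$ that lies on no other component.

Let such a $d$ be admissible, take $\sigma$ from Lemma \ref{retrieval}, and put $\mathcal R=A_2/A_1^\sigma$. Since $A_2^+A_2^-=A_1^+A_1^-$, the zeros and poles of $\mathcal R$ are among the $Y_i$. If a non-vertical $Y_i$ were a pole, then $1/\mathcal R$ would be holomorphic near the point $(\zeta,d)$ above and would vanish there. This contradicts \eqref{retr} for $\theta=d$. By reciprocity, a vertical pole would produce a non-vertical one. So $\mathcal R$ is holomorphic. Lemma \ref{affine} and reciprocity give $\mathcal R=ce^{ik\ell\cdot(\omega-\zeta)}$, and setting $\omega=d$ identifies $c$ and $\ell$ with those of Lemma \ref{retrieval}.
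\end{proof}

\section{Far-field patterns known up to a constant and conjugation}\label{sec4}

Fix the obstacle $(D_1,\B_1)$ and a sign $\sigma$. A \emph{candidate} $\X=(D',\B',c)$ consists of an obstacle, with far-field pattern $A'$, and a constant $c$ with $|c|=1$ such that $d_0$ belongs to
\[
E(\X):=\{d\in\Sp^2:\ A'(\cdot,d)=cA_1^\sigma(\cdot,d)\}.
\]
By analyticity, $E(\X)$ is null or equal to $\Sp^2$. The candidate is \emph{trivial} if $\sigma=+$, $c=1$ and $(D',\B')=(D_1,\B_1)$. The aim of this section is the following theorem.

\begin{theorem}\label{rigid}
{\rm(a)} For almost every $d_1$, every sound-soft candidate with $d_1\in E(\X)$ is trivial.

{\rm(b)} For almost every $d_1$ there is a null set of triples $(d_2,d_3,d_4)$ outside which every impedance candidate with $d_1,\dots,d_4\in E(\X)$ is trivial.

In particular, every candidate with $E(\X)=\Sp^2$ is trivial.
\end{theorem}

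We use the following standard facts about a total field $U$ of an obstacle \cite{CK83,CK}. In the sound-soft case $U$ is $C^1$ up to the boundary. In the impedance case $U$ is H\"older continuous up to the boundary with every exponent below one. Moreover, if $\rho$ is the distance to the obstacle, then near the boundary
\begin{equation}\label{reg}
|\nabla U|\le C\rho^{-1/4},\qquad \nabla\rho\cdot\nabla U\ \text{ is continuous, with boundary value }-\eta U.
\end{equation}
The first bound is the interior gradient estimate for the exponent $3/4$. By Holmgren's theorem, $U\ne0$ on a dense open subset of an impedance boundary. So one total field determines $\eta$.

\subsection{The radiating fields and their continuation}

We first construct radiating solutions with far-field patterns $A_1^\sigma(\cdot,d)$. The reflection used for $\sigma=-$ appears in \cite{XZZ2}. Let $D:=\sigma D_1$ and $\Phi(x,y):=e^{ik|x-y|}/(4\pi|x-y|)$, and let $v$ be an entire solution of the Helmholtz equation.

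If $\sigma=+$, let $\wt u$ be the total field of $(D_1,\B_1)$ for the incident field $v$, and put $\Psi=\Phi$. If $\sigma=-$, put $\wt u(x)=\ov{u(-x)}$, where $u$ is the total field for the incident field $\ov{v(-x)}$, and put $\Psi=\ov\Phi$. In both cases $\wt u$ depends complex-linearly on $v$. It satisfies a boundary condition $\wt\B\wt u=0$ on $\pa D$ of the same type as $\B_1$, with impedance $\ov{\eta_1(-x)}$ if $\sigma=-$.

For a kernel $\Theta$ put
\[
\G_\Theta[u](x):=\int_{\pa D}\big\{\pa_\nu u(y)\,\Theta(x,y)-u(y)\,\pa_{\nu(y)}\Theta(x,y)\big\}\,ds(y).
\]
By Green's formula, $\G_\Psi[\wt u]$ equals $v$ in $D$ and $v-\wt u$ in $\ext D$. Define the radiating solution $Wv:=-\G_\Phi[\wt u]$ in $\ext D$ and the entire solution $Hv:=\G_{\Psi-\Phi}[\wt u]$. Then
\begin{equation}\label{WH}
v+Wv=\wt u+Hv,\qquad \|Wv\|_{C^1(K_1)}+\|Hv\|_{C^2(K_2)}\le C\|v\|_{H^1(D)}
\end{equation}
for compact sets $K_1\subset\ext D$ and $K_2\subset\R^3$. The function $w_d:=We_d$ has far-field pattern $A_1^\sigma(\cdot,d)$; for $\sigma=-$, substitute $y\to-y$. Given $c$, we write
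\[
U_d:=e_d+cw_d.
\]

We shall use Runge approximation in the following form.

\begin{lemma}\label{runge}
Let $E\subset\Sp^2$ be non-null and let $K$ be compact with connected complement. Every solution of the Helmholtz equation near $K$ can be approximated, together with its gradient, uniformly on $K$ by linear combinations of the $e_d$, $d\in E$.

Consequently, if $x\in\ext D$ and two functionals $L,L'$ of the form $v\mapsto av(x)+b\cdot\nabla v(x)$ satisfy $Le_d=L'w_d$ for all $d$, then $L=0$.
\end{lemma}

\begin{proof}
Let a distribution $\mu$ supported in $K$ annihilate these $e_d$. Then $\Phi*\mu$ has zero far-field pattern and so vanishes outside $K$. Hence $\mu=-(\Delta+k^2)(\Phi*\mu)$ annihilates all solutions near $K$, and the Hahn--Banach theorem gives the first assertion. For the second, take $K=\ov D\cup\{x\}$, approximate a solution that is zero near $\ov D$ and arbitrary near $x$, and use \eqref{WH}.
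\end{proof}

Write $d(s)=(\sin s_1\cos s_2,\sin s_1\sin s_2,\cos s_1)$ for $s\in\C^2$. An \emph{exterior domain} is a connected open set containing the complement of a ball. We say that \emph{$w$ continues to} an exterior domain $\Omega$ if there is a continuous function on $\Omega\times\C^2$ that is holomorphic in $s$, solves the Helmholtz equation in $x$, and equals $w_{d(s)}(x)$ for large $|x|$. Such a function is unique, and we keep the notation $w_d$ for it. Clearly $w$ continues to $\ext D$.

\begin{lemma}\label{hartogs}
If $w_d$ extends from a neighbourhood of infinity to a solution in $\Omega$ for every $d$ in a non-null set, then $w$ continues to $\Omega$.
\end{lemma}

\begin{proof}
Let $E\subset\R^2$ be the corresponding non-null set of parameters. Let $\Omega_0$ be the set of points of $\Omega$ near which there is a family of solutions, entire in $s$, that agrees with the given extensions for $s\in E$. These local families are unique, so they fit together, and $\Omega_0$ is a neighbourhood of infinity. It suffices to show that $x_0\in\Omega_0$ and $B(x_0,r_1)\subset\Omega$ imply $B(x_0,r_1)\subset\Omega_0$.

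With $z=x-x_0$, expand the local family as
\[
\sum_{n,l}b_{nl}(s)\,(2n+1)!!\,k^{-n}j_n(k|z|)Y_n^l(\hat z).
\]
The radial factor is asymptotic to $|z|^n$ as $n\to\infty$. The $b_{nl}$ are entire, and there is $r_0>0$ such that $|b_{nl}(s)|\le C_\tau r_0^{-n}$ on $|s|\le\tau$, for every $\tau$.

Fix $r<r_1$. For each $s\in E$ we have $|b_{nl}(s)|\le C_sr^{-n}$. So this bound holds with a single constant on some compact set $E'\subset\R^2$ of positive measure. Let $S=\{s\in\C^2:|s|\le a\}$ contain $E'$. By the Remez inequality \cite{BG}, there is $C_1\ge1$ with $\sup_S|P|\le C_1^N\sup_{E'}|P|$ for all polynomials $P$ of degree at most $N$. Applied to the Taylor polynomials of $b_{nl}$, this gives
\[
\sup_S|b_{nl}|\le C_1^N\big(Cr^{-n}+2C_\tau r_0^{-n}(a/\tau)^N\big),\qquad\tau\ge2a.
\]
Take $N=\lceil\delta n\rceil$ with $\delta>0$, and then $\tau$ so large that $(a/\tau)^\delta\le r_0/r$. We obtain
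\[
\limsup_{n\to\infty}\ \max_l\ \sup_S|b_{nl}|^{1/n}\le C_1^\delta/r.
\]
Since $\delta>0$, $r<r_1$ and the large number $a$ are arbitrary, the series converges locally uniformly on $B(x_0,r_1)\times\C^2$.
\end{proof}

Let $\mathcal O$ be the countable family of exterior domains that are unions of a set $\{|x|>N\}$, with $N$ an integer, and finitely many balls with rational centres and radii. Every exterior domain is an increasing union of members of $\mathcal O$. Let $\mathcal O^*$ consist of the members to which $w$ continues.

A \emph{rational segment} is an open segment with rational endpoints. We shall use the following observation several times.

\medskip
\noindent(S) \emph{If $\varphi\not\equiv0$ is real-analytic in $\Omega$, then every nonempty open piece of a $C^2$ surface in $\Omega$ meets a rational segment in $\Omega$ on which $\varphi$ has only finitely many zeros.}
\medskip

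\noindent Indeed, choose the endpoints close together on opposite sides of the surface, with $\varphi\ne0$ at one of them.

\subsection{Regular boundary points}

Let $\X=(D',\B',c)$ be a candidate such that $w$ continues to $\ext D'$. By Rellich's lemma, $U_d$ is its total field for every $d\in E(\X)$. We call $x\in\pa D'$ \emph{regular} if $w$ continues to $\ext D'\cup B$ for some ball $B$ centred at $x$. In that case $x$ lies in some $\Omega\in\mathcal O^*$ contained in $\ext D'\cup B$.

A candidate is \emph{tame} if $w$ continues to $\ext D'$ and $\B'U_d=0$ at every regular point for \emph{all} $d\in\Sp^2$.

\begin{lemma}\label{tame}
Statements {\rm(a)} and {\rm(b)} of Theorem \ref{rigid} hold with ``tame'' in place of ``trivial''.
\end{lemma}

\begin{proof}
For each $\Omega\in\mathcal O\setminus\mathcal O^*$, exclude those $d_1$ for which $w_{d_1}$ extends to $\Omega$. By Lemma \ref{hartogs} this removes a null set. For the remaining $d_1$, if $d_1\in E(\X)$, then $w$ continues to $\ext D'$. By continuity it now suffices to verify the boundary condition on a dense set of regular points. Since $\mathcal O^*$ is countable, we may work in one fixed $\Omega\in\mathcal O^*$.

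(a) Let $\varphi=|w_{d_0}|^2-1$. There are only countably many pairs $(x,c)$ such that $U_{d_0}(x)=0$ and $x$ lies on a segment as in (S). For each such pair, either $U_d(x)=0$ for all $d$, or this holds only on a null set of directions, which we exclude for $d_1$. By (S), the points $x$ of these pairs are dense in the regular part of the boundary of any sound-soft candidate. This proves (a).

(b) Let $d_1$ also be admissible, and put
\[
V_d(c,x):=U_{d_0}\nabla U_d-U_d\nabla U_{d_0},\qquad V:=V_{d_1}=V^0+cV^1+c^2V^2.
\]
Here $V^0=ike_{d_0}e_{d_1}(d_1-d_0)$ and $V^2=w_{d_0}\nabla w_{d_1}-w_{d_1}\nabla w_{d_0}$.

Let $f_j=A_1^\sigma(\cdot,d_j)$. As $r=|x|\to\infty$, the field $r^3e^{-2ikr}V^2$ tends to the tangent field $f_0\nabla_{\Sp^2}f_1-f_1\nabla_{\Sp^2}f_0$, which is not identically zero by admissibility. A nonzero continuous tangent field on $\Sp^2$ cannot be everywhere parallel to a fixed vector. So some component $\varphi$ of $V^2\times(d_1-d_0)$ is not identically zero.

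Let $I$ be a segment as in (S), and consider
\[
P_I:=\{(c,x,\nu)\in\Sp^1\times I\times\Sp^2:\ V(c,x)\ne0,\ \nu\cdot V(c,x)=0\}.
\]
We claim that $P_I$ is covered by countably many smooth manifolds of dimension two. On $|c|=1$, the vector $V\times\ov V$ is a Laurent polynomial in $c$ with leading coefficient $V^2\times\ov{V^0}$. So it does not vanish identically on $\Sp^1\times I$. Where it is nonzero, $\nu$ is determined up to sign by $(c,x)$. Its zero set is covered by countably many smooth curves, by analyticity. Over these curves, $\nu$ lies on the circle orthogonal to whichever of $\Rt V$ and $\I V$ is nonzero. This proves the claim.

Let $P$ be one of these manifolds. For $p=(c,x,\nu)\in P$ and $s\in\R^2$, put $\psi(p,s):=\nu\cdot V_{d(s)}(c,x)$. Suppose that $\psi(p,\cdot)\not\equiv0$ vanishes at $s_2,s_3,s_4$. By analyticity in $s$, for each $j$ the real or imaginary part of some $s$-derivative of $\psi$ vanishes at $(p,s_j)$ and has nonzero $s$-gradient there. Thus $(p,s_2,s_3,s_4)$ lies in one of countably many submanifolds of codimension three in $P\times\R^6$. These have dimension five, so their projections to $\R^6$ are null. We exclude the corresponding triples $(d_2,d_3,d_4)$, for all $I$ and $P$.

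Now let $d_1,\dots,d_4\in E(\X)$. At regular points the boundary condition gives $\nu\cdot V_{d_j}=0$ for $j=1,\dots,4$. Moreover, $U_{d_0}\ne0$ and $V\ne0$ on a dense open set of regular points. Indeed, if $U_{d_0}\ne0$ and $V=0$ on an open piece of $\pa D'$, then $U_{d_1}$ and a multiple of $U_{d_0}$ have the same Cauchy data there. They then coincide, which is impossible at infinity. By (S), at a dense set of regular points we have $U_{d_0}\ne0$ and $(c,x,\nu(x))\in P_I$ for some $I$. At these points $\nu\cdot V_d=0$ for all $d$, and $\nu\cdot V_d=U_{d_0}\,\B'U_d$.
\end{proof}

\begin{lemma}\label{count}
{\rm(a)} Every tame candidate satisfies $D'\subset D$.

{\rm(b)} The constants $c$ of the tame sound-soft candidates form a countable set. For each $d_1\ne d_0$, so do the constants of the tame impedance candidates with $d_1\in E(\X)$.
\end{lemma}

\begin{proof}
Suppose that $w$ continues to the exteriors of two obstacles $D'\not\subset D''$. Let $G$ be the unbounded component of $\ext D'\cap\ext D''$. Since $\ext D''$ is connected, there is a point $x\in\pa G\cap\pa D'\cap\ext D''$. The two continuations agree on $G$, so $x$ is regular for $D'$.

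(a) Suppose $D'\not\subset D$ and take $D''=D$. Tameness gives $\B'e_d=-c\B'w_d$ at a point of $\ext D$, for all $d$. This contradicts Lemma \ref{runge}.

(b) By the first paragraph, all tame candidates without regular points have the same domain $D'$. In the sound-soft case, $c=-e_{d_0}/w_{d_0}$ on $\pa D'$. In the impedance case, consider the identity $U_{d_0}\pa_\nu U_{d_1}-U_{d_1}\pa_\nu U_{d_0}=0$ at a point of $\pa D'$ where $\nu\cdot(d_1-d_0)\ne0$. It is an equation of degree at most two in $c$ with nonzero constant term.

For candidates with a regular point, fix $\Omega\in\mathcal O^*$. For $x\in\Omega$ define $S_x,T_x:\C\times\C^3\to C(\Sp^2)$ by
\[
S_x(a,b)(d)=(a+b\cdot\nabla)e_d(x),\qquad T_x(a,b)(d)=(a+b\cdot\nabla)w_d(x).
\]
Let $\mathcal C(x)$ be the set of $c$ for which $S_x+cT_x$ is not injective. It is finite, because $S_x$ is injective.

Let $q$ be the largest rank of $T_x$ in $\Omega$. It is attained on a dense set, hence at some $x$ of large modulus. There the ranges of $S_x$ and $T_x$ meet only in $0$, by Lemma \ref{runge}. So some minor $\varphi$ of order $4+q$ of $(S_x,T_x)$, formed by evaluation at $4+q$ directions, is not identically zero. Wherever $\varphi(x)\ne0$, the two ranges again meet only in $0$, and $\mathcal C(x)$ is empty.

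A tame candidate has $c\in\mathcal C(x)$ on an open piece of its boundary in such an $\Omega$, so $\varphi=0$ on that piece. By (S), $c\in\mathcal C(x)$ for some $x$ in a countable set that does not depend on the candidate.
\end{proof}

\subsection{Candidates inside the obstacle}

Tameness gives no information at boundary points that are not regular, and it does not show that the candidates are countable. The next lemma deals with all of them at once.

\begin{lemma}\label{inside}
Fix $c$. The union of the sets $E(\X)$, over all tame candidates $\X=(D',\B',c)$ with $D'\ne D$, is null.
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction to graphs over one surface.}
Each such candidate has $D'\subsetneq D$. Since $\ext D'$ is connected, there is $z\in\pa D\setminus\ov{D'}$. Choose a path that leaves $z$ along the normal and goes to infinity in $\ext D$.

Approximating $\pa D'$ by a smooth closed surface $\Gamma$, we obtain a smooth embedding $X:\Gamma\times[-2,2]\to\R^3$ such that $\pa D'=\{X(y,h(y)):y\in\Gamma\}$, where $h\in C^2(\Gamma)$, $|h|<1$, and $t>h(y)$ on the exterior side. We take this collar so thin that $K:=\ov{D'}\cup X(\Gamma\times[-2,2])$ misses the path, including $z$. The same $X$, $K$ and $z$ serve for all obstacles that are $C^1$-close to $D'$. The $C^1$ topology is second countable, so countably many choices cover all our candidates.

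It therefore suffices to treat a family of candidates with common $X$, $K$, $z$ and type of boundary condition, and with a common bound $M$ for $|\nabla h|$ and $|\eta|$. Suppose that the union $E$ of their sets $E(\X)$ is not null. Fix a ball $B_R\supset K\cup\ov D$ and put
\[
[v]:=\|v\|_{C^1(K)}+\|v\|_{H^1(D)}.
\]
For continuous $h$ with $|h|\le1$, the set $G_h:=(\R^3\setminus K)\cup\{X(y,t):t>h(y)\}$ is connected.

Let $v=\sum_{i=1}^Na_ie_{\theta_i}$, where $\theta_i\in E(\X_i)$ and $\X_i=(D_i',\B_i',c)$ is a member of the family with graph $h_i$ and, in the impedance case, impedance $\eta'_i$. Put $h=\max_ih_i$. The continuations of $w$ to $G_{h_i}$ and $G_{h_j}$ agree on their connected intersection. Thus $Wv$ and $U=v+cWv$ are defined in $G_h$. If $h_j(y)>h_i(y)$, then $X(y,h_j(y))$ is regular for $\X_j$. Hence
\begin{equation}\label{above}
\B_j'U_{\theta_i}=0\ \text{ at }X(y,h_j(y))\quad\text{whenever }h_j(y)>h_i(y).
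\end{equation}
In the sound-soft case it follows at once that $U=0$ on $\pa G_h$. The next two steps give the corresponding fact in the impedance case.

\emph{Step 2. Points of tangency.}
Suppose that $h_i=h_j$ and $\nabla h_i=\nabla h_j$ at $y$, and that $U_{\theta_i}$ and $U_{\theta_j}$ are both nonzero at $x=X(y,h_i(y))$. We claim that $\eta'_i(x)=\eta'_j(x)$.

If $h_i=h_j$ near $y$, this follows from $\B_i'U_{d_0}=\B_j'U_{d_0}=0$. Otherwise, by symmetry, we may assume that $g:=h_j-h_i$ is positive at points $y_n\to y$.

We need a comparison of normal derivatives. Let $\eps\ge0$, and let $\nu$ be the normal to the graph of $h_j+\eps$ at a point where $g\ge0$ and $g+\eps>0$ is small. If $\rho$ is the distance to $D_i'$, then $\rho\ge(g+\eps)/C$ and $|\nu-\nabla\rho|\le C(|\nabla g|+g+\eps)$ there. So \eqref{reg} gives
\begin{equation}\label{compare}
|\nu\cdot\nabla U_{\theta_i}-\nabla\rho\cdot\nabla U_{\theta_i}|\le C(|\nabla g|+g+\eps)(g+\eps)^{-1/4}.
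\end{equation}

On a closed coordinate disc about $y$ we have $g\le L|\cdot-y|^2$ for some $L>0$. Let $y_n'$ maximize $g-4L|\cdot-y_n|^2$ on this disc. The maximum is positive, so
\[
4L|y_n'-y_n|^2<g(y_n')\le L|y_n'-y|^2.
\]
Hence $y_n'\to y$, the maximum is interior for large $n$, and
\[
|\nabla g(y_n')|=8L|y_n'-y_n|\le4\sqrt{Lg(y_n')}.
\]
By \eqref{compare} with $\eps=0$ and \eqref{reg}, the identity \eqref{above} at $y_n'$ becomes $(\eta'_j-\eta'_i)U_{\theta_i}(x)=0$ in the limit. This proves the claim.

\emph{Step 3. The impedance condition on $\pa G_h$.}
For almost every $y$ we have $\nabla h_i(y)=\nabla h(y)$ for all $i$ in $J(y):=\{i:h_i(y)=h(y)\}$. Let $x=X(y,h(y))$. Choose $j\in J(y)$, with $U_{\theta_j}(x)\ne0$ if this is possible. Then, for every $i$, the normal derivative of $U_{\theta_i}$ on $\pa G_{h+\eps}$ above $y$ tends to $-\eta'_jU_{\theta_i}(x)$ as $\eps\to0$. For $i\notin J(y)$ this is \eqref{above}. For $i\in J(y)$ it follows from \eqref{reg}, \eqref{compare} and Step 2.

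This convergence is dominated. By \eqref{compare}, the normal derivatives are bounded by a constant plus multiples of the functions $|\nabla g|g^{-1/4}\mathbf 1_{\{g>0\}}$, where $g=h_j-h_i$. These are square integrable: multiplying $\Delta_\Gamma g$ by $\sqrt{\max(g,0)+\delta}$, integrating by parts and letting $\delta\to0$ gives
\[
\int_{\{g>0\}}|\nabla g|^2g^{-1/2}\le2\int_{\{g>0\}}|\Delta_\Gamma g|\,g^{1/2}<\infty.
\]
So Green's formula holds on $G_h\cap B_R$, with $|\pa_\nu U|\le M|U|$ almost everywhere on $\pa G_h$.

\emph{Step 4. A uniform estimate.}
From now on the constants are independent of $N$, of the $\X_i$ and of $v$. Write $w=Wv$, and take $L^2$ and $H^1$ norms over $G_h\cap B_R$. Integration in $t$ gives
\begin{equation}\label{trace}
\int_\Gamma|w(X(y,h(y)+t))|^2\,dy\le C\|w\|_{L^2}\|w\|_{H^1},\qquad0\le t\le1.
\end{equation}
In the impedance case, $|\pa_\nu w|\le M|w|+C[v]$ on $\pa G_h$, and we test the Helmholtz equation with $w$. In the sound-soft case we test it with $w+\bar c\chi v$, where $\chi$ is a fixed cutoff supported in $K$ and equal to one for $|t|\le1$. The terms on $\pa B_R$ are $O([v]^2)$ by \eqref{WH}. Since $|\nabla h|\le M$, in both cases we get
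\begin{equation}\label{garding}
\|w\|_{H^1}\le C\big(\|w\|_{L^2}+[v]\big).
\end{equation}

We claim that $\|w\|_{L^2}\le C[v]$. Otherwise there are $v_n$, with fields $w_n$ and graphs $h^{(n)}$, such that $\|w_n\|_{L^2}=1$ and $[v_n]\to0$. Along a subsequence, $h^{(n)}$ converges uniformly to some $h$, and $w_n$ converges locally uniformly in $G_h\cap B_R$ to a solution. By \eqref{WH}, $w_n\to0$ uniformly near $\pa B_R$. So the limit is zero, by connectedness. By \eqref{trace} and \eqref{garding}, the integral of $|w_n|^2$ over the layer $h^{(n)}<t<h^{(n)}+\eps$ is at most $C\eps$. Hence $\|w_n\|_{L^2}\to0$, a contradiction.

\emph{Step 5. A singular source.}
The point $z$ lies in the open set $B_R\setminus K\subset G_h$. By the choice of the path, the continuation of $Wv$ agrees with the original function on the exterior side of $\pa D$ near $z$. Step 4 and interior estimates give $|\wt\B Wv(z)|\le C[v]$. Since $\wt\B\wt u=0$, it follows from \eqref{WH} that
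\[
|\wt\B v(z)|\le C[v]
\]
for all linear combinations $v$ of the $e_\theta$, $\theta\in E$. Apply Lemma \ref{runge} to the union of $K\cup\ov D$ with the bounded components of its complement. The inequality then extends to $v=\Phi(\cdot,z+\delta\nu(z))$ for small $\delta>0$. For this $v$ the left-hand side is at least $1/(C\delta)$, whereas $[v]=O(\delta^{-1/2})$. This contradiction proves the lemma.
\end{proof}

\subsection{Candidates with the same boundary}

\begin{lemma}\label{same}
A candidate with $D'=D$ and $E(\X)=\Sp^2$ is trivial.
\end{lemma}

\begin{proof}
For every linear combination $v$ of plane waves, $U=v+cWv$ is the total field of $(D,\B')$. By \eqref{WH},
\[
p:=U-c\wt u=(1-c)v+cHv
\]
is an entire solution. By \eqref{optical} and Lemma \ref{admissible}(b), both $A'(d,d)$ and $A_1(d,d)$ have positive imaginary part. Hence
\begin{equation}\label{signs}
c=1\ \Longrightarrow\ \sigma=+,\qquad c=-1\ \Longrightarrow\ \sigma=-.
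\end{equation}

\emph{Boundary conditions of the same type.}
Choose such combinations $v_n$ orthonormal in $H^1(D)$. By compactness, $U_n$ and $\wt u_n$ tend to zero in $L^2(\pa D)$, $Hv_n\to0$ in $C^1(\ov D)$, and $p_n\to0$ in $L^2(D)$. On $\pa D$ we have either $p_n=0$, or $|p_n|+|\pa_\nu p_n|\le C(|U_n|+|\wt u_n|)$. In both cases
\[
\int_D|\nabla p_n|^2=k^2\int_D|p_n|^2+\int_{\pa D}\pa_\nu p_n\,\ov{p_n}\longrightarrow0.
\]
Thus $(1-c)v_n\to0$ in $H^1(D)$, so $c=1$ and $\sigma=+$. The total fields of $(D,\B')$ and $(D_1,\B_1)$ then agree, and $\B'=\B_1$.

\emph{Boundary conditions of different types.}
We show that this case does not occur. In $D$ we have $\G_\Phi[U]=\G_\Psi[\wt u]=v$ and $\G_\Phi[p]=\G_\Psi[p]=p$. With $\Theta:=\Psi-c\Phi$ it follows that
\[
\G_\Theta[U]=\G_\Theta[\wt u]=p\quad\text{in }D.
\]
Let $u_R$ be the one of $U$ and $\wt u$ that satisfies an impedance condition, and let $\eta$ be its impedance. Let $\mathcal K$ be the compact operator on $L^2(\pa D)$ with kernel $(\pa_{\nu(y)}+\eta(y))\Theta(x,y)$. The jump relations give
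\[
p=\tfrac12(1-c)u_R-\mathcal Ku_R\quad\text{on }\pa D.
\]
On $\pa D$ we also have $p=u_R$ if $u_R=U$, and $p=-cu_R$ if $u_R=\wt u$. Therefore $\mathcal Ku_R=\mp\frac12(1+c)u_R$.

The traces of the total fields $u(\cdot,d)$ of an impedance obstacle span a dense subspace of $L^2$. Indeed, for $f\in L^2$, the radiating solution with impedance data $f$ has far-field pattern $-\frac1{4\pi}\int f\,u(\cdot,-\hat x)\,ds$, and this vanishes identically only if $f=0$. By reflection and conjugation, the density also holds for $\wt u$. So $\mathcal K=\mp\frac12(1+c)I$, and compactness forces $c=-1$ and $\mathcal K=0$.

By \eqref{signs}, $\sigma=-$, and thus $\Theta=\cos(kr)/(2\pi r)$ with $r=|x-y|$. The vanishing of the kernel of $\mathcal K$ now reads
\begin{equation}\label{umbilic}
\nu(y)\cdot(y-x)\,(1+kr\tan kr)=\eta(y)\,r^2
\end{equation}
for $x,y\in\pa D$ close to each other. For fixed $y$, the real part of \eqref{umbilic} is an analytic equation in $x$ with nonzero gradient at $y$, so $\pa D$ is analytic. Letting $x\to y$ shows that all normal curvatures at $y$ are equal. Hence each component of $\pa D$ is a sphere. On a sphere of radius $a$ we have $\nu(y)\cdot(y-x)=r^2/(2a)$. Then \eqref{umbilic} says that $kr\tan kr$ is constant for small $r$, which is false since $k>0$.
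\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Fix $c$. There is at most one candidate of each type with constant $c$ and $D'=D$, since $U_{d_0}$ determines the impedance. By Lemma \ref{same}, such a candidate is trivial or has a null set $E(\X)$. Together with Lemma \ref{inside}, this shows that the union $N_c$ of the sets $E(\X)$, over all nontrivial tame candidates with constant $c$, is null.

For (a), choose $d_1$ as in Lemma \ref{tame} and outside $N_c$ for the countably many $c$ of Lemma \ref{count}(b). For (b), choose the directions as in Lemma \ref{tame}, with $d_2$ outside $N_c$ for the countably many $c$ that Lemma \ref{count}(b) associates with $d_1$.
\end{proof}

\section{Proofs of the main results}\label{sec5}

We first note that
\begin{equation}\label{lattice}
\Lambda(d_1)\cap\dots\cap\Lambda(d_4)=\{0\}\quad\text{for almost every }(d_1,\dots,d_4).
\end{equation}
Indeed, the vectors $d_j-d_0$, $j=1,2,3$, are almost always linearly independent, and then the first three sets intersect in a lattice. Each nonzero point of this lattice lies in $\Lambda(d_4)$ only for a null set of $d_4$.

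\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal N$ be the set of quadruples for which the conclusion fails. We first check that it is measurable. As in Step 1 of the proof of Lemma \ref{inside}, all obstacles are covered by countably many families of graphs. Each family is parametrized by a Polish space of functions $h\in C^2(\Gamma)$ or of pairs $(h,\eta)\in C^2(\Gamma)\times C(\Gamma)$. Pulling the variational problem back to a fixed domain shows that the far-field pattern depends continuously on the parameter. So $\mathcal N$ is a countable union of projections of Borel subsets of Polish spaces, and such sets are Lebesgue measurable. By Fubini's theorem, it suffices to exclude first a null set of $d_1$ and then a null set of $(d_2,d_3,d_4)$.

Let $d_1,\dots,d_4$ be admissible and satisfy \eqref{lattice}, and assume \eqref{data1} and \eqref{data2}. For each $j$, Lemma \ref{retrieval} gives $\sigma_j$, $c_j$ and $\ell_j\in\Lambda(d_j)$ such that \eqref{retr} holds for $\theta\in\{d_0,d_j\}$.

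Suppose that $\sigma_i=+$ and $\sigma_j=-$ for some $i,j$. Put $\gamma=c_i/c_j$, $\lambda=\ell_i-\ell_j$ and
\[
T(\hat x,\theta):=A_1^-(\hat x,\theta)-\gamma e^{ik\lambda\cdot(\theta-\hat x)}A_1(\hat x,\theta).
\]
Comparing the two formulas for $A_2(\cdot,d_0)$ gives $T(\cdot,d_0)=0$. This identity determines $\gamma$ and $\lambda$, and hence $T$, from $A_1$ and $d_0$ alone. Moreover $T\not\equiv0$. Otherwise, by \eqref{shift}, the translate of $(D_1,\B_1)$ by $\lambda$ would give a candidate for $\sigma=-$ with $E(\X)=\Sp^2$, contrary to Theorem \ref{rigid}. On the other hand, the reciprocity relation $A_2(-d_j,d_i)=A_2(-d_i,d_j)$ gives $T(-d_j,d_i)=0$. So different signs occur only on a null set of quadruples, which is independent of the second obstacle. We exclude it.

Now all $\sigma_j$ equal one sign $\sigma$. Taking $\theta=d_0$ in \eqref{retr} shows that $c_j=c$ and $\ell_j=\ell$ do not depend on $j$. By \eqref{lattice}, $\ell=0$. Thus $\X=(D_2,\B_2,c)$ is a candidate with $d_1,\dots,d_4\in E(\X)$. Outside the null sets that Theorem \ref{rigid} gives for the two signs, this candidate is trivial.
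\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{shift}, the translates in (i) and (ii) do have the same data. We prove the converse statements.

(i) By Lemma \ref{retrieval} and \eqref{shift}, there is $\ell\in\Lambda(d)$ such that $D_2-\ell$ gives a sound-soft candidate with $d\in E(\X)$. Theorem \ref{rigid}(a) yields $D_2-\ell=D_1$.

(ii) By Lemma \ref{cross}, there is $\ell\in\Lambda(d)$ such that the medium $n_3=n_2(\cdot+\ell)$ satisfies $A_3=cA_1^\sigma$ on $\Sp^2\times\Sp^2$. We finish with the eigenvalue argument of \cite{XZZ}.

Let $F$ be the integral operator on $L^2(\Sp^2)$ with kernel $A$, for a medium with $\pm m\ge0$ and $m\not\equiv0$. It is compact and normal, and its eigenvalues lie on the circle $|\lambda-2\pi i/k|=2\pi/k$ \cite{Kirsch,XZZ}. By Lemma \ref{admissible}(a), it has infinitely many nonzero eigenvalues $\lambda_n$. If $v$ is the Herglotz wave with kernel $g$, then \eqref{LS} gives
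\[
\pm\Rt(Fg,g)\ge\frac{k^2}{4\pi}\|v\|_m\big(\|v\|_m-\|v^s\|_m\big).
\]
By compactness, the right-hand side is nonnegative on a subspace of finite codimension. So $\pm\Rt\lambda_n\ge0$ for all but finitely many $n$, and therefore $\lambda_n/|\lambda_n|\to\pm1$.

If $\lambda_n$ are the eigenvalues for $n_1$, those for $n_3$ are $c\lambda_n$ or $c\ov{\lambda_n}$. The two limits agree, so $c=1$. Then \eqref{optical} gives $\sigma=+$. Hence $A_3=A_1$. The far-field pattern on $\Sp^2\times\Sp^2$ determines a bounded refractive index \cite[Theorem 6.26]{Kirsch}, so $n_3=n_1$.

(iii) By (i) or (ii) with $d=d_1$, the second scatterer is the translate of the first by a unique vector $\ell$. So the intensities of all single plane waves agree, and \eqref{three} holds for each $d_j$. Applying (i) or (ii) to each $d_j$ gives $\ell\in\Lambda(d_j)$ for all $j$. By \eqref{lattice}, $\ell=0$.
\end{proof}

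\begin{proof}[Proof of Proposition \ref{sharp}]
For any $a_1,a_2,a_3\in\R^3$ there is $\ell\ne0$ with $k\ell\cdot a_j\in2\pi\Z$ for $j=1,2,3$. In case (a), let $a_j$ be the difference of the two directions of the $j$th superposition. In case (b), take the differences between one of the four directions and the other three. By \eqref{shift}, translation by $\ell$ multiplies each far-field pattern in question by a function of modulus one.
\end{proof}

\section{Conclusion}\label{sec6}

Five incident directions and four superpositions of two plane waves determine an arbitrary obstacle and its boundary condition from phaseless far-field data at one frequency, for almost every choice of the directions. Neither number can be lowered.

Two questions remain open. The first concerns the single plane waves. Counting them, we use nine patterns in general and six for sound-soft obstacles, whereas Proposition \ref{sharp} only shows that four are needed. We have not proved that the four superpositions suffice on their own. The second concerns media, where we still assume a real contrast of known sign. We do not know whether the constant factor and the conjugation can be excluded for every bounded, possibly absorbing, refractive index.

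\end{document}
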